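\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,array}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{nota*}{Notation}
\newtheorem*{conv}{Conventions}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title[Compactifications into blow-ups and Fano 3-folds]{On compactifications of the affine 3-space into blow-ups of the projective 3-space and Fano 3-folds}
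\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $3$-fold obtained from $\P^{3}$ by successive blow-ups along smooth centers is covered by Zariski open subsets isomorphic to $\A^{3}$.
We also prove that a smooth Fano $3$-fold with second Betti number at least two, not in the Mori--Mukai family No.\,2-10, is a compactification of $\A^{3}$ if and only if it is rational.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}\label{sec:intro}

All varieties in this paper are defined over $\C$.

A problem of F.\,Hirzebruch \cite{Hir} asks for the compactifications of the affine space $\A^{n}$ with second Betti number $B_{2}=1$.
For projective $3$-folds the answer is known: the ambient space is $\P^{3}$, the quadric $\Q^{3}$, the quintic del Pezzo $3$-fold $V_{5}$, or a special Fano $3$-fold of genus $12$ (see \cite{Fur} and the references there).
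Thus many rational Fano $3$-folds with $B_{2}=1$ do not contain $\A^{3}$.

When $B_{2} \geq 2$, the degrees of the boundary components are no longer bounded, and the known results impose conditions on the boundary $D$ of the compactification $X$.
After the work of S.\,M\"uller-Stach \cite{Mul}, T.\,Kishimoto \cite{Kis} posed the classification problem for Fano $3$-folds with $B_{2}=2$ and studied the case where $K_{X}+D$ is not nef.
M.\,Nagaoka found the $14$ deformation families which occur when $K_{X}+D=0$ \cite{Nag1}, and treated quadric fibrations with a fiber in the boundary \cite{Nag2}.
For other del Pezzo fibrations see \cite{DKN}, and for equivariant compactifications see \cite{HM}.
Recently E.\,Alves da Silva, F.\,Figueroa, J.\,Moraga and J.\,I.\,Y\'a\~nez \cite{AFMY} showed that every rational Fano $3$-fold with $B_{2} \geq 2$ contains a cylinder $S \times \A^{1}$, and that a general member of each such family contains a $3$-dimensional torus.

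A related question comes from the work of M.\,Gromov \cite[\S 3.5]{Gro} on varieties covered by affine spaces.
This property is preserved by blowing up points, and so it holds for all smooth projective rational surfaces. Further examples are given in \cite[\S 4]{APS}.
For an arbitrary smooth center, the blow-up is known to have weaker properties: it is covered by \textit{open subsets} of affine spaces (\cite[\S 3.5.E]{Gro}, \cite[Proposition 2.6]{BB}), and it is algebraically subelliptic by F.\,L\'arusson and T.\,T.\,Truong \cite{LT}.

We are thus led to the following.

\begin{prob}\label{prob:main}
\leavevmode
\begin{enumerate}
\item[\textup{(1)}] Does every $3$-fold obtained from $\P^{3}$ by blow-ups along smooth centers contain $\A^{3}$? Is it covered by copies of $\A^{3}$?
\item[\textup{(2)}] Which smooth Fano $3$-folds with $B_{2} \geq 2$ are compactifications of $\A^{3}$?
\end{enumerate}
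\end{prob}

Our first theorem is the affirmative solution to Problem \ref{prob:main} (1).
It makes no assumption on the number, the genera or the positions of the centers.

\begin{thm}\label{thm:A}
Let $Y$ be $\P^{3}$, or a $\P^{1}$-bundle over $\P^{2}$ or over a Hirzebruch surface.
Let $X \to Y$ be a composition of blow-ups along smooth centers.
Then each point of $X$ has a Zariski open neighborhood isomorphic to $\A^{3}$.
\end{thm}

Our second theorem solves Problem \ref{prob:main} (2) for all members of $87$ of the $88$ deformation families.

\begin{thm}\label{thm:B}
Let $X$ be a smooth Fano $3$-fold with $B_{2}(X) \geq 2$ which is not of No.\,2-10.
Then the following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] $X$ is a compactification of $\A^{3}$.
\item[\textup{(2)}] $X$ is rational.
\item[\textup{(3)}] $X$ is not of No.\,2-1, 2-2, 2-3, 2-5, 2-6, 2-8, 2-11 or 3-1.
\end{enumerate}
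\end{thm}

The family No.\,2-10 consists of the blow-ups of smooth intersections of two quadrics in $\P^{5}$ along elliptic quartic curves.
Its members are rational, and we do not know whether they contain $\A^{3}$.

Let us explain the method.
Project a smooth curve $C \subset \P^{3}$ from a general point, and remove the strict transform of the resulting cone from $\Bl_{C}\P^{3}$.
What remains is an $\A^{1}$-bundle over the complement in $\P^{2}$ of the nodes of the image of $C$.
It would contain $\A^{3}$ if the nodes were collinear, but in general they are not.
Our idea is to replace $\P^{2}$ by a surface on which every finite set can be moved into one fiber of a ruling.

\begin{defi}\label{defi:chart}
An $\A^{1}$-bundle $B \to \P^{1}$ is \textit{twisted} if it has no section.
A \textit{chart} of a smooth $3$-fold $X$ is a triplet $(T, \pi, B)$ consisting of an open subset $T \subset X$, an $\A^{1}$-bundle $B \to \P^{1}$, and an $\A^{1}$-bundle $\pi \colon T \to B \setminus Z$, where $Z \subset B$ is a finite set.
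The chart is \textit{twisted} if $B$ is twisted.
\end{defi}

We show that twisted charts are covered by copies of $\A^{3}$, and that they persist under blow-ups.
The main point is to produce a twisted chart on the first blow-up.
For this we replace the cone over $C$ by a ruled surface of very large degree, chosen by approximation over the function field of $\P^{1}$.

\vspace{11pt}

The paper is organized in the following way.

In \S \ref{sec:bundle}, we collect three lemmas on $\A^{1}$-bundles and automorphisms.

In \S \ref{sec:twisted}, we prove the two properties of twisted charts just mentioned.

In \S \ref{sec:A}, we construct twisted charts and prove Theorem \ref{thm:A}. The key step is Proposition \ref{prop:key}.

In \S \ref{sec:ex}, we give some examples.

In \S \ref{sec:B}, we deal with $\Q^{3}$, $V_{5}$, quadric fibrations and intersections of two quadrics, and then deduce Theorem \ref{thm:B} from the classification of Fano $3$-folds.

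\begin{nota*}
The following notation is used throughout.
\begin{itemize}
\item $K=\C(t)$: the function field of $\P^{1}$.
\item $\cO_{a}$, $\tau_{a}$: the local ring of $\P^{1}$ at a point $a$, and a uniformizer of it.
\item $X_{a}$: the scheme-theoretic fiber over $a$ of a morphism $X \to \P^{1}$.
\item $X[h^{-1}]$: the open subset of $X$ where a regular function $h$ is non-zero.
\item $\Bl_{C}X$: the blow-up of $X$ along $C$.
\item No.\,$i$-$j$: the $j$-th family of Fano $3$-folds with $B_{2}=i$ in \cite{MM}.
\end{itemize}
\end{nota*}

\begin{conv}
Bundles are locally trivial in the Zariski topology.
An $\A^{1}$-bundle is a torsor under a line bundle, and hence it is trivial over an affine variety with trivial Picard group.
We may and do assume that centers of blow-ups are irreducible.
By \textit{weak approximation} we mean the density of $K$ in the product of its completions at finitely many points of $\P^{1}$.
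\end{conv}

\section{Affine line bundles}\label{sec:bundle}

\subsection{Affine modifications}

The first lemma describes an affine modification in the sense of \cite{KZ}.
The same computation underlies \cite[\S 3.5.E]{Gro}.

\begin{lem}\label{lem:modif}
Let $\pi \colon T \to S$ be an $\A^{1}$-bundle over a smooth surface, and $C \subset T$ a smooth curve such that $\pi|_{C}$ is a closed immersion.
Then the complement in $\Bl_{C}T$ of the strict transform of $\pi^{-1}(\pi(C))$ is an $\A^{1}$-bundle over $S$.
\end{lem}

\begin{proof}
Locally over $S$ we have $C=\{e=v=0\}$, where $e$ is an equation of $\pi(C)$ and $v$ is a fiber coordinate.
The complement in question has the fiber coordinate $v/e$.
\end{proof}

\subsection{A criterion for charts}

\begin{defi}\label{defi:adapted}
Let $X \to \P^{1}$ be a dominant morphism from a smooth $3$-fold.
A rational function $w$ on $X$ is \textit{adapted at} $a \in \P^{1}$ if there are
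\begin{itemize}
\item an open subscheme $V_{a} \cong J_{a} \times \A^{1}$ of $X_{a}$, where $J_{a}$ is a smooth curve, and
\item a function $w_{a}=\alpha w+\beta$ with $\alpha \in K^{*}$ and $\beta \in K$,
\end{itemize}
such that $w_{a}$ is regular at the generic point of $V_{a}$, and $w_{a}|_{V_{a}}$ generates the subfield $\C(J_{a})$ of $\C(V_{a})$.
\end{defi}

We are free to shrink $J_{a}$ in this definition.
The next lemma is close to a theorem of T.\,Kambayashi and D.\,Wright \cite{KW}. We give a direct proof.

\begin{lem}\label{lem:glue}
Let $f \colon X \to \P^{1}$ be a morphism from a smooth $3$-fold, $\Sigma \subset \P^{1}$ a finite set, and $w, z \in \C(X)$.
Suppose that
\[
(f,w,z) \colon f^{-1}(\P^{1} \setminus \Sigma) \to (\P^{1} \setminus \Sigma) \times \A^{2}
\]
is an isomorphism, and that $w$ is adapted at each $a \in \Sigma$. Then:
\begin{enumerate}
\item[\textup{(1)}] $f^{-1}(\P^{1} \setminus \Sigma)$ is contained in a chart of $X$.
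\item[\textup{(2)}] Suppose in addition that for each $a \in \Sigma$ we have $w=c_{a}+\delta_{a}w_{a}$ with $c_{a} \in \C$ and $\delta_{a} \in \tau_{a}\cO_{a}$, and that the $c_{a}$ are not all equal. Then this chart is twisted.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Let $B \to \P^{1}$ be the $\A^{1}$-bundle with fiber coordinate $w$ over $\P^{1} \setminus \Sigma$ and $w_{a}$ near $a \in \Sigma$.
The set $T \coloneqq f^{-1}(\P^{1} \setminus \Sigma) \cup \bigcup_{a \in \Sigma} V_{a}$ is open in $X$.
Since $T$ is normal, $w_{a}$ is regular near $V_{a}$, and we obtain a morphism $\pi \colon T \to B$.
After shrinking $J_{a}$, it embeds $J_{a}$ into $B_{a}$.
As we may shrink $J_{a}$ further, it is enough to show that $\pi$ is an $\A^{1}$-bundle near the generic point of $B_{a}$.

Let $R \subset K(w)$ and $A \subset \C(X)$ be the local rings at the generic points of $B_{a}$ and $V_{a}$.
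Both have the uniformizer $\tau_{a}$.
Their residue fields are $\kappa \coloneqq \C(J_{a})$ and $\kappa(y)$, where $y$ is the coordinate of the factor $\A^{1}$ of $V_{a}$.
An element of $K(w)[z] \cap A$ is regular on the normal scheme $T \times_{B} \Spec R$, and so its residue lies in $\kappa[y]$.

Multiply $z$ by a power of $\tau_{a}$ to make it a unit of $A$.
If its residue lies in $\kappa$, subtract a lift to $R$ and repeat.
This process stops.
Indeed, otherwise $z$ would be a $\tau_{a}$-adic limit of elements of $K(w)$, so that $K(w)$ would be dense in $\C(X)$ and the two residue fields would coincide.
Hence there is $z' \in K(w)^{*}z+K(w)$ in $A$ whose residue $\bar{z}'$ is a non-constant element of $\kappa[y]$.

Since $\bar{z}'$ is transcendental over $\kappa$, we have $A=R[z']_{(\tau_{a})}$.
Thus $\kappa(\bar{z}')=\kappa(y)$, and $\bar{z}'$ has degree one in $y$.
It follows that $(\pi, z') \colon \pi^{-1}(B') \to B' \times \A^{1}$ is a bijective morphism for a small neighborhood $B'$ of the generic point of $B_{a}$.
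It is an isomorphism by Zariski's main theorem.

\noindent(2): The function $w$ is regular on $B$ and equals $c_{a}$ on $B_{a}$.
If $B$ had a section, then $w$ would be constant on it, and all the $c_{a}$ would be equal.
\end{proof}

\subsection{Extension of automorphisms}

The following is a standard fact on locally nilpotent derivations (cf.\ \cite{AFKKZ}).

\begin{lem}\label{lem:extend}
Let $T$ be a smooth quasi-affine variety and $h \in \cO(T)$ a non-zero function such that $T[h^{-1}]$ is affine.
Let $\partial$ be a locally nilpotent derivation of $\cO(T[h^{-1}])$ with $\partial h=0$.
Then there is $m>0$ such that $\exp(\psi h^{m}\partial)$ extends to an automorphism of $T$ for every $\psi \in \cO(T)$ with $\partial \psi=0$.
\end{lem}

\begin{proof}
Take $m$ such that $h^{m-1}\partial$ is a regular vector field on $T$.
Then $\exp(\psi h^{m}\partial)$ is an automorphism of $\cO(T)$ which fixes $h$ and is the identity modulo $h$.
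The induced automorphism of $\Spec \cO(T)$ preserves $\{h \neq 0\}=T[h^{-1}]$ and fixes $\{h=0\}$ pointwise.
Hence it preserves the open subscheme $T$.
\end{proof}

\section{Twisted charts}\label{sec:twisted}

\subsection{Twisted bundles over $\P^{1}$}

The total spaces of twisted bundles are the surfaces of V.\,I.\,Danilov and M.\,H.\,Gizatullin \cite{DG}.
They are known to have many automorphisms (see \cite{Giz, AFKKZ}).
We need this fact in the following explicit form.

\begin{lem}\label{lem:DG}
Let $B \to \P^{1}$ be a twisted $\A^{1}$-bundle.
Then $B$ is affine, and there are $\omega_{c} \in \cO(B)$ for $c \in \C$ with the following properties, where $t_{c} \coloneqq 1/(t-c)$.
\begin{enumerate}
\item[\textup{(1)}] $\omega_{c}$ vanishes on $B_{c}$, and $(t_{c}, \omega_{c}) \colon B \setminus B_{c} \to \A^{2}$ is an isomorphism.
\item[\textup{(2)}] Let $b \neq b'$ be points of $B$ and $\xi \neq 0$ a tangent vector at $b$. Then for all but finitely many $c$ we have
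\[
\omega_{c}(b) \neq 0, \qquad \omega_{c}(b) \neq \omega_{c}(b'), \qquad d\omega_{c}(\xi) \neq 0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The surface $B$ is glued from $\Spec \C[t,y]$ and $\Spec \C[s,y']$ by $s=1/t$ and $y=s^{d}y'+\sum_{i} p_{i}s^{i}$, where $d \in \Z$ and $p_{i} \in \C$.
Translating $y$ and $y'$, we may assume that $p_{i}=0$ unless $0<i<d$.
As $B$ has no section, some $p_{i}$ is non-zero.
For $0 \leq j \leq d$, the function
\[
y_{j} \coloneqq t^{j}y-\sum_{i \leq j}p_{i}t^{j-i}=s^{d-j}y'+\sum_{i>j}p_{i}s^{i-j}
\]
is regular on $B$, and $ty_{j}=y_{j+1}+p_{j+1}$ for $j<d$.
Consider the matrix
\[
M \coloneqq \begin{pmatrix} y_{0} & \cdots & y_{d-1} \\ y_{1}+p_{1} & \cdots & y_{d}+p_{d} \end{pmatrix}
\]
on $\A^{d+1}$. It vanishes nowhere.
Hence the ratio of its rows defines a morphism from the closed subscheme $\{\operatorname{rank} M \leq 1\}$ to $\P^{1}$.
The preimages of the two standard affine lines are planes with coordinates $(t,y_{0})$ and $(s,y_{d})$.
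Therefore $(y_{0}, \dots, y_{d})$ identifies $B$ with this subscheme, and $B$ is affine.

Now set
\begin{align}
\omega_{c} &\coloneqq \sum_{j=0}^{d}\binom{d}{j}(-c)^{d-j}\Bigl(y_{j}+\frac{j}{d}\,p_{j}\Bigr) \label{eq:omega}\\
&\phantom{:}=\sum_{j=0}^{d-1}\binom{d-1}{j}(-c)^{d-1-j}(y_{j+1}+p_{j+1}-cy_{j}). \nonumber
\end{align}

\noindent(1): Each term of the second sum vanishes on $B_{c}$.
Moreover, $\omega_{c}$ has degree one in $y$ (resp.\ $y'$) with leading coefficient $(t-c)^{d}$ (resp.\ $(1-cs)^{d}$).
Thus it is a fiber coordinate over $\P^{1} \setminus \{c\}$.

\noindent(2): The three quantities $\omega_{c}(b)$, $\omega_{c}(b)-\omega_{c}(b')$ and $d\omega_{c}(\xi)$ are polynomials in $c$.
The last two are non-zero because the $y_{j}$ embed $B$.
Suppose that the first is zero. Then $y_{j}(b)=-jp_{j}/d$ for all $j$ by (\ref{eq:omega}).
Let $i$ be minimal with $p_{i} \neq 0$.
Then $y_{i-1}(b)=0$, while $y_{i}(b)$ and $y_{i}(b)+p_{i}$ are non-zero.
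Hence $M(b)$ has rank two, a contradiction.
\end{proof}

By Lemma \ref{lem:extend}, for each $c$ there is $m>0$ such that
\begin{equation}\label{eq:shear}
(t_{c}, \omega_{c}) \mapsto (t_{c}+\omega_{c}^{m}\psi(\omega_{c}),\ \omega_{c})
\end{equation}
is an automorphism of $B$ for every polynomial $\psi$.

\begin{prop}\label{prop:A3}
Each point $x$ of a twisted chart $(T, \pi, B)$ has an open neighborhood in $T$ isomorphic to $\A^{3}$.
\end{prop}

\begin{proof}
Take $c$ such that the values of $\omega_{c}$ on $Z \cup \{\pi(x)\}$ are non-zero and pairwise distinct.
By interpolation, there is an automorphism $\sigma$ of the form (\ref{eq:shear}) which sends $Z$ into $B_{\infty}=\{t_{c}=0\}$ and $\pi(x)$ outside $B_{\infty}$.
Then $\sigma^{-1}(B \setminus B_{\infty}) \cong \A^{2}$ contains $\pi(x)$ and is disjoint from $Z$.
The $\A^{1}$-bundle $\pi$ is trivial over it.
\end{proof}

\subsection{Twisted charts and blow-ups}

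First we put the center of a blow-up in general position with respect to $\pi$.

\begin{lem}\label{lem:move}
Let $(T, \pi, B)$ be a twisted chart, $x \in T$ a point and $\Lambda$ a proper subspace of the tangent space of $T$ at $x$.
Let $C \subset T$ be a point or a closed smooth irreducible curve.
If $x \in C$, assume that $\Lambda$ contains the tangent space of $C$.
After composing $\pi$ with an automorphism of $T$, the following hold.
\begin{enumerate}
\item[\textup{(1)}] The $\pi$-fiber through $x$ is not tangent to $\Lambda$, and is disjoint from $C \setminus \{x\}$.
\item[\textup{(2)}] There is a finite set $Z' \supset Z$ with $\pi(x) \notin Z'$ such that $\pi|_{C}$ is a closed immersion over $B \setminus Z'$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a general $c \in \C$. Regard $t_{c}$ and $\omega \coloneqq \omega_{c}$ as functions on $T$, and set $h \coloneqq \omega\prod_{b \in Z}(\omega-\omega(b))$.
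By Lemma \ref{lem:DG}, we have $h(x) \neq 0$ and
\[
T[h^{-1}]=\Spec \C[\omega, h^{-1}, t_{c}, v],
\]
where $v$ is a fiber coordinate of $\pi$.
Since $B$ is affine, $T$ is quasi-affine.
Applying Lemma \ref{lem:extend} to $v\,\partial/\partial t_{c}$, we get automorphisms $\vp_{\gamma}$ of $T$, for $\gamma \in \C$, such that $\pi \circ \vp_{\gamma}$ is given on $T[h^{-1}]$ by
\[
(t_{c}+\gamma h^{m}v,\ \omega).
\]

If $C$ is a $\pi$-fiber, then $h \neq 0$ on $C$ because $c$ is general, and $\pi \circ \vp_{1}$ does not contract $C$.
Replacing $\pi$ and starting again, we may assume that $C$ is not a $\pi$-fiber.
Then $\omega$ is non-constant on $C$ when $C$ is a curve.
We also have $\Lambda \neq \ker d_{x}\omega$.
Indeed, this is clear unless $\Lambda$ is the preimage of a tangent line of $B$, and in that case it follows from Lemma \ref{lem:DG} (2).
We claim that $\pi' \coloneqq \pi \circ \vp_{\gamma}$ has the required properties for general $\gamma$.

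\noindent(1): The plane $\Pi \coloneqq \{\omega=\omega(x)\}$ has coordinates $(t_{c}, v)$.
It meets $C$ in a finite set, and its tangent space meets $\Lambda$ in at most a line.
The $\pi'$-fiber through $x$ is a line in $\Pi$ whose direction varies with $\gamma$. This gives (1).

\noindent(2): We may assume that $C$ is a curve.
The field $\C(C)$ is generated by $t_{c}$ and $h^{m}v$ over $\C(\omega)$, and hence by $t_{c}+\gamma h^{m}v$ for general $\gamma$.
Thus $\pi'|_{C}$ is a closed immersion over the complement of a finite set.

It remains to look near $\pi'(x)$.
Let $e$ be a point of the smooth completion of $C$ with $e \notin C$ and $\omega(e)=\omega(x)$.
Since $C$ is closed in $T$, either $t_{c}$ or $v$ has a pole at $e$.
Hence so does $t_{c}+\gamma h^{m}v$ for general $\gamma$.
Therefore $\pi'|_{C}$ is finite over a neighborhood of $\pi'(x)$.
By (1), its fiber over $\pi'(x)$ is empty or a reduced point, and so it is a closed immersion over a neighborhood of $\pi'(x)$.
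\end{proof}

\begin{prop}\label{prop:stable}
Let $X' \to X$ be the blow-up of a smooth $3$-fold along a smooth center $C$.
Let $x' \in X'$ be a point with image $x \in X$.
If $x$ lies in a twisted chart of $X$, then $x'$ lies in a twisted chart of $X'$.
\end{prop}

\begin{proof}
We may assume that $X=T$ for a twisted chart $(T, \pi, B)$.
If $x \in C$, then $x'$ is a line in the normal space of $C$ at $x$, and we let $\Lambda$ be its preimage in the tangent space of $T$.
Otherwise we set $\Lambda \coloneqq 0$.
We may assume that the conclusions of Lemma \ref{lem:move} hold.

Suppose that $C$ is a curve.
Lemma \ref{lem:modif}, applied over $B \setminus Z'$, gives a twisted chart of $X'$.
If $x \notin C$, then $x \notin \pi^{-1}(\pi(C))$.
If $x \in C$, then $\Lambda$ differs from the tangent plane of $\pi^{-1}(\pi(C))$ at $x$.
In both cases the new chart contains $x'$.

Suppose that $C$ is a point other than $x$.
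Then $\pi(C) \neq \pi(x)$, and it suffices to add $\pi(C)$ to $Z$.

Finally suppose that $C=\{x\}$.
Then $d\pi(\Lambda)$ is spanned by a non-zero tangent vector $\xi$ at $b \coloneqq \pi(x)$.
Compose $\pi$ with an automorphism (\ref{eq:shear}), where $c$ is general and $\psi(\omega_{c})$ is a general constant multiple of $\omega_{c}-\omega_{c}(b)$.
By Lemma \ref{lem:DG} (2), $\xi$ is then transversal to the fiber $B_{a}$ through $b$.

Let $B' \subset \Bl_{b}B$ and $T' \subset \Bl_{x}T$ be the complements of the strict transforms of $B_{a}$ and $T_{a}$.
Then $x' \in T'$.
Take local fiber coordinates $y$ of $B \to \P^{1}$ and $v$ of $\pi$ which vanish at $b$ and $x$.
Then $B' \to \P^{1}$ is an $\A^{1}$-bundle with fiber coordinate $y/\tau_{a}$ near $a$.
Likewise $T'$ is an $\A^{1}$-bundle over $B' \setminus (Z \setminus B_{a})$, with fiber coordinate $v/\tau_{a}$ near $B'_{a}$.
A section of $B'$ would give a section of $B$, and hence $B'$ is twisted.
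\end{proof}

\section{Proof of Theorem \ref{thm:A}.}\label{sec:A}

In this section we construct twisted charts from untwisted ones.
We shall find a function $w$ which is constant on each of finitely many special fibers, with two different values, and apply Lemma \ref{lem:glue}.

\subsection{The case of $\P^{1}$-bundles}

This case shows the mechanism in its simplest form.

\begin{prop}\label{prop:P1}
Let $B \to \P^{1}$ be an $\A^{1}$-bundle and $X \to B$ a $\P^{1}$-bundle.
Then each point $x \in X$ lies in a twisted chart.
\end{prop}

\begin{proof}
We may assume that $x$ lies over $t=1$.
By \cite{Ses}, the part of $X$ over $\P^{1} \setminus \{\infty\}$ is $\Spec \C[t,u] \times \P^{1}$, where $u$ is a fiber coordinate of $B$.
Take a coordinate $v$ on the factor $\P^{1}$ with $v(x)=\infty$.
Let $u_{\infty} \in \C[t^{\pm 1}, u]$ be a fiber coordinate of $B$ over $\P^{1} \setminus \{0\}$.
For $n \gg 0$, set
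\[
P \coloneqq 1-t^{-1}u_{\infty}, \qquad w \coloneqq \frac{1}{P+t^{-n}v}.
\]
Let $D \subset X$ be the closure of the section $\{v=-t^{n}P\}$ over $\{t \neq 0, \infty\}$.
Then $(w,u)$ are coordinates of $X \setminus D$ over $\P^{1} \setminus \{0, \infty\}$.

The divisor $D$ meets $X_{0}$ in $\{v=0\}$, and $t^{-n}w$ restricts to $1/v$ on $X_{0}$.
On the other hand, $D$ is a section over the complement of a finite subset of $B$.
Hence $X_{\infty} \setminus D$ is a trivial $\A^{1}$-bundle over a dense open subset of $B_{\infty}$, and $t(w-1)$ restricts to $u_{\infty}$ on it.
Thus Lemma \ref{lem:glue} applies to $X \setminus D$ with $c_{0}=0$ and $c_{\infty}=1$.
Since $x \notin D$, we obtain the assertion.
\end{proof}

\subsection{The case of blow-ups along curves}

\begin{prop}\label{prop:key}
Let $(T, \pi, B)$ be a chart, not necessarily twisted, and $f \colon T \to \P^{1}$ the induced morphism.
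Let $C \subset T$ be a closed smooth irreducible curve such that $f|_{C}$ is dominant of degree $N \geq 2$.
Let $o \in \P^{1}$ be a point such that $Z \cap B_{o}=\emptyset$ and $f|_{C}$ is finite and \'etale over a neighborhood of $o$.
Then each point $x \in \Bl_{C}T$ over $o$ lies in a twisted chart.
\end{prop}

Note that all but finitely many points $o$ satisfy the assumption.

\begin{proof}
Each fiber $T_{a}$ is smooth and irreducible.
We write $A_{a}$ for the local ring of $T$ at its generic point. This is a discrete valuation ring with uniformizer $\tau_{a}$.

\smallskip
\noindent\textit{Step 1: Coordinates.}
Over an affine neighborhood $\P^{1} \setminus \Sigma_{0}$ of $o$, the morphism $f$ is a trivial $\A^{2}$-bundle with coordinates $(u_{0}, v_{0})$, where $u_{0}$ is a fiber coordinate of $B$.
The function $u_{0}$ is adapted at every point of $\P^{1}$.

Set $u \coloneqq u_{0}+\theta v_{0}$ with $\theta \in K^{*}$.
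If $\theta$ vanishes to sufficiently high order at the points of $\Sigma_{0}$, then $u$ is still adapted at these points.
It is adapted at each $a \notin \Sigma_{0}$ as well, since $u$ or $u/\theta$ restricts to a non-zero linear form on the plane $T_{a}$.
By weak approximation we may also assume that $\theta \in \cO_{o}$ and that $u$ separates the $N$ points of $C \cap T_{o}$.

By Nakayama's lemma, $u$ generates the coordinate ring of $C$ over $\cO_{o}$.
Subtracting a polynomial in $u$ from $v_{0}$, we get a function $v$ which vanishes on $C$.
Hence there is a non-empty finite set $\Sigma_{1} \not\ni o$ such that, over $\P^{1} \setminus \Sigma_{1}$, the functions $(u,v)$ are coordinates of $T$ and
\[
C=\{g(u)=v=0\}.
\]
Here $g$ is monic of degree $N$ with coefficients regular on $\P^{1} \setminus \Sigma_{1}$, and it has distinct roots at $o$.

\smallskip
\noindent\textit{Step 2: Approximation at $\Sigma_{1}$.}
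For $a \in \Sigma_{1}$, take $u_{a}=\alpha_{a}u+\beta_{a}$ and $V_{a} \cong J_{a} \times \A^{1}$ as in Definition \ref{defi:adapted}.
Write $g(u)=\gamma_{a}g_{a}(u_{a})$, where $\gamma_{a} \in K^{*}$ and $g_{a}$ is a polynomial over $\cO_{a}$ which is non-zero modulo $\tau_{a}$.
By weak approximation there is $r \in K[u]$ of degree at most one, with coefficients vanishing at $o$, such that
\[
\rho_{a} \coloneqq \alpha_{a}\gamma_{a}r \equiv \tau_{a}^{2}+\tau_{a}^{3}u_{a} \pmod{\tau_{a}^{4}\cO_{a}[u_{a}]} \qquad (a \in \Sigma_{1}).
\]
Similarly there is $k \in \cO_{o}^{*}$ such that $k \in \alpha_{a}\gamma_{a}\tau_{a}^{-2}(1+\tau_{a}^{2}\cO_{a})$ for all $a \in \Sigma_{1}$.

Set $P_{0} \coloneqq u-g(u)r \in K[u]$.
Then $\alpha_{a}P_{0}+\beta_{a}=u_{a}-\rho_{a}g_{a}(u_{a})$, and Taylor's formula gives
\[
g(P_{0})=\gamma_{a}g_{a}\bigl(u_{a}-\rho_{a}g_{a}(u_{a})\bigr) \in g(u)\bigl(1+\tau_{a}^{2}\cO_{a}[u_{a}]\bigr).
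\]
Therefore
\begin{equation}\label{eq:model}
\begin{aligned}
\gamma_{a}^{-1}g(P_{0}) &\equiv g_{a}(u_{a}) && \pmod{\tau_{a}A_{a}},\\
k\,\frac{u-P_{0}}{g(P_{0})} &\equiv 1+\tau_{a}u_{a} && \pmod{\tau_{a}^{2}A_{a}}.
\end{aligned}
\end{equation}

\smallskip
\noindent\textit{Step 3: A perturbation.}
Consider the field $L \coloneqq K[u]/(g)=\C(C)$.
For a primitive element $\zeta$ of $L/K$, let $h_{\zeta}$ be its monic minimal polynomial, and $\ell_{\zeta}$ the polynomial over $K$ of degree less than $N$ with $\ell_{\zeta}(\zeta)=u$.
Their coefficients are regular functions on the Zariski open set of primitive elements in $L \cong K^{N}$.
We have $h_{u}=g$, and $\ell_{u}$ is the identity polynomial because $N \geq 2$.

By Lagrange interpolation, the coefficient of degree $N-1$ of $\ell_{\zeta}$ is
\[
\lambda(\zeta)=\sum_{i=1}^{N}\frac{u^{(i)}}{\prod_{j \neq i}(\zeta^{(i)}-\zeta^{(j)})},
\]
where the superscripts denote the conjugates over $K$.
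The $\zeta^{(i)}$ are linear coordinates on $L \otimes_{K} \overline{K}$, and $\lambda$ has a pole along $\zeta^{(1)}=\zeta^{(2)}$ since $u^{(1)} \neq u^{(2)}$.
Hence $\lambda$ is not identically zero.
So there is $e \in K[u]$ such that $u+e$ is primitive and $\lambda(u+e) \neq 0$.
The same then holds for $\zeta \coloneqq u+\eta e$, for all but finitely many $\eta \in K$. Set
\[
P \coloneqq P_{0}+\eta e \in K[u], \qquad h \coloneqq h_{\zeta}, \qquad \ell \coloneqq \ell_{\zeta}, \qquad \lambda \coloneqq \lambda(\zeta) \neq 0.
\]
The image of $P$ in $L$ is $\zeta$.
If $\eta$ tends to $0$ at a point of $\P^{1}$, then $P$, $h$ and $\ell$ tend there to $P_{0}$, $g$ and the identity polynomial.
We fix $\eta$ vanishing to such high order on $\Sigma_{1} \cup \{o\}$ that the following hold.
First, $P$, $h$ and $\ell$ have coefficients in $\cO_{o}$, and
\begin{equation}\label{eq:ato}
P \equiv u, \qquad h \equiv g \pmod{\tau_{o}}.
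\end{equation}
Secondly, by (\ref{eq:model}), for each $a \in \Sigma_{1}$ we have
\begin{equation}\label{eq:sigma1}
\begin{aligned}
\gamma_{a}^{-1}h(P) &\equiv g_{a}(u_{a}) && \pmod{\tau_{a}A_{a}},\\
k\,\frac{u-\ell(P)}{h(P)} &\equiv 1+\tau_{a}u_{a} && \pmod{\tau_{a}^{2}A_{a}}.
\end{aligned}
\end{equation}

\smallskip
\noindent\textit{Step 4: The new coordinates.}
Take a non-empty finite set $\Sigma_{2}$, disjoint from $\Sigma_{1} \cup \{o\}$, such that $k^{\pm 1}$ and the coefficients of $P$, $h$ and $\ell$ are regular outside $\Sigma \coloneqq \Sigma_{1} \cup \Sigma_{2}$.
Take $\ve_{0} \in K$ whose set of zeros is $\Sigma_{1}$ and whose set of poles is $\Sigma_{2}$.
For $n \gg 0$ and $c \in \C^{*}$, set
\begin{equation}\label{eq:zw}
\ve \coloneqq c\,\ve_{0}^{n}, \qquad z \coloneqq P+\ve v, \qquad w \coloneqq k\,\frac{u-\ell(z)}{h(z)}.
\end{equation}
The lower bounds for $n$ needed below do not depend on $c$.

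Let $R \coloneqq \cO(\P^{1} \setminus \Sigma)$.
Since $\ve \in R^{*}$, we have $R[u,v]=R[u,z]$.
The functions $h(z)$ and $u-\ell(z)$ vanish on $C$, and so there is a surjection
\[
R[u,z]/(h(z),\ u-\ell(z)) \to R[u,v]/(g(u),\ v).
\]
It is bijective, because both sides are free $R$-modules of rank $N$.
Thus $h(z)$ and $u-\ell(z)$ generate the ideal of $C$.

Let $S \subset T$ be the closure of the surface $\{h(z)=0\} \subset \Spec R[u,z]$.
It contains $C$.
Let $D \subset \Bl_{C}T$ be its strict transform, and set $X^{\circ} \coloneqq \Bl_{C}T \setminus D$.
Then $X^{\circ}$ contains $T \setminus S$ as an open subset, and the part of $X^{\circ}$ over $\P^{1} \setminus \Sigma$ is $\Spec R[w,z]$.

\smallskip
\noindent\textit{Step 5: The special fibers.}
Let $a \in \Sigma_{1}$.
Since $\ve v$ tends to $0$ at $a$ as $n \to \infty$, the congruences (\ref{eq:sigma1}) remain true with $z$ in place of $P$.
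By the first of them, $\gamma_{a}^{-1}h(z)$ is regular near $T_{a}$ and restricts to a non-zero polynomial in $u_{a}$.
It vanishes on $S$.
Hence $V_{a} \cap S=\emptyset$ after shrinking $J_{a}$.
By the second, $w_{a} \coloneqq (w-1)/\tau_{a}$ restricts to $u_{a}$ on $V_{a}$.
Thus $w$ is adapted at $a$ on $X^{\circ}$, and
\[
w=1+\tau_{a}w_{a}.
\]

Let $a \in \Sigma_{2}$.
Then $T_{a}$ is the plane with coordinates $(u,v)$.
Since $1/\ve$ tends to $0$ at $a$ as $n \to \infty$, and $N \geq 2$, we have
\[
\frac{h(z)}{\ve^{N}} \equiv v^{N}, \qquad \frac{u-\ell(z)}{\lambda\,\ve^{N-1}} \equiv -v^{N-1} \pmod{\tau_{a}A_{a}}.
\]
Hence $V_{a} \coloneqq \{v \neq 0\} \subset T_{a}$ is disjoint from $S$, and $w_{a} \coloneqq -\ve w/(k\lambda)$ restricts to $1/v$ on it.
Thus $w$ is adapted at $a$ on $X^{\circ}$, and
\[
w=-\frac{k\lambda}{\ve}\,w_{a}, \qquad \frac{k\lambda}{\ve} \in \tau_{a}\cO_{a}.
\]
As $\Sigma_{1}$ and $\Sigma_{2}$ are non-empty, Lemma \ref{lem:glue} gives a twisted chart which contains the part of $X^{\circ}$ over $\P^{1} \setminus \Sigma$.

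\smallskip
\noindent\textit{Step 6: The point $x$.}
The fiber of $\Bl_{C}T$ over $o$ is the blow-up of the plane $T_{o}$ at the $N$ points $\{g(u)=v=0\}$.
By (\ref{eq:ato}), $D$ meets it in the strict transforms of the $N$ parallel lines $\{g(u+\ve(o)v)=0\}$, one through each of these points.
Their direction varies with $c$.
Hence $x \notin D$ for general $c$, and the proof is complete.
\end{proof}

We are now ready to prove the first theorem.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The assertion is clear for $X=\P^{3}$.
By Propositions \ref{prop:A3} and \ref{prop:stable}, it is enough to show that each point $x$ of $X$ lies in a twisted chart when $X$ is one of the given $\P^{1}$-bundles or a single blow-up of $\P^{3}$.

Both $\P^{2}$ and the Hirzebruch surfaces are covered by $\A^{1}$-bundles over $\P^{1}$, namely by the complements of points and of sections respectively.
Hence Proposition \ref{prop:P1} settles the $\P^{1}$-bundles.
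These include the blow-up of $\P^{3}$ at a point.

Suppose that $X$ is the blow-up along a line $C$.
Take a line $l$ disjoint from $C$ and from the image of $x$.
The projections from $C$ and $l$ make $X \setminus l$ an $\A^{1}$-bundle over $\P^{1} \times \P^{1}$.
Let $B \subset \P^{1} \times \P^{1}$ be the complement of a smooth curve of bidegree $(1,1)$ which misses the image of $x$.
Then $B$ is an $\A^{1}$-bundle over $\P^{1}$, and it is twisted since it is affine.

Suppose that $X$ is the blow-up along a curve $C$ of degree $N \geq 2$.
A general plane through the image of $x$ meets $C$ transversally.
Let $l$ be a general line in such a plane, and set $T \coloneqq \P^{3} \setminus l$.
The projection from a point of $l$ makes $T$ an $\A^{1}$-bundle over the complement of a point in $\P^{2}$.
Thus $T$ is a chart with $Z=\emptyset$, and $T \to \P^{1}$ is the projection from $l$.
Now Proposition \ref{prop:key} applies, with $o$ corresponding to the chosen plane.
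\end{proof}

Resolving a birational map from $\P^{3}$ by blow-ups along smooth centers, we obtain the following.

\begin{cor}
Every smooth projective rational $3$-fold is the image, under a birational morphism, of a smooth projective $3$-fold covered by copies of $\A^{3}$.
\end{cor}

\section{Examples}\label{sec:ex}

The first example shows that Proposition \ref{prop:A3} fails for untwisted charts.

\begin{ex}
Let $Z_{0} \subset \P^{2}$ consist of three non-collinear points.
Then $T \coloneqq (\P^{2} \setminus Z_{0}) \times \A^{1}$ is a chart.
Suppose that it has an open subset $U \cong \A^{3}$.
Since $U$ is affine with $\Pic U=0$ and $\cO(U)^{*}=\C^{*}$, its complement in $\P^{2} \times \A^{1}$ is a prime divisor which generates the Picard group.
This divisor is a family of lines in $\P^{2}$, each of which contains $Z_{0}$, a contradiction.
\end{ex}

\begin{ex}
Every smooth projective curve $C$ can be embedded in $\P^{3}$.
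By Theorem \ref{thm:A}, $\Bl_{C}\P^{3}$ is a compactification of $\A^{3}$.
Hence the Jacobian of every curve is the intermediate Jacobian of a smooth projective compactification of $\A^{3}$ with $B_{2}=2$.
By contrast, all the projective compactifications with $B_{2}=1$ have $B_{3}=0$.
\end{ex}

\begin{ex}
Let $X$ be of No.\,2-4, that is, the blow-up of $\P^{3}$ along a smooth complete intersection of two cubics.
Then $X$ is covered by copies of $\A^{3}$.
This holds also for the special members which are shown in \cite{AFMY} not to be of cluster type.
\end{ex}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

By Propositions \ref{prop:A3} and \ref{prop:stable}, if a smooth $3$-fold has a twisted chart, then it and all its successive blow-ups along smooth centers contain $\A^{3}$.
We first treat the Fano $3$-folds which are not reached by Theorem \ref{thm:A}.

\subsection{Blow-ups of $\Q^{3}$ and $V_{5}$}

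We recall some facts on $V_{5}$ (see \cite{FN}, \cite[Chapter 3]{IP}).
Its lines form an irreducible surface, and each point lies on at most three of them.
For a general line $L$, the projection from $L$ induces an isomorphism $\Bl_{L}V_{5} \cong \Bl_{\Gamma}\Q^{3}$, where $\Gamma$ is a twisted cubic in a smooth hyperplane section $F \subset \Q^{3}$.
The exceptional divisor over $L$ is the strict transform of $F$.
The exceptional divisor over $\Gamma$ is the strict transform of the surface $H_{L}$ swept out by the lines meeting $L$.

\begin{prop}\label{prop:QV}
Let $Y$ be $\Q^{3}$ or $V_{5}$, and $C \subset Y$ a smooth irreducible curve of degree at least two.
Then $\Bl_{C}Y$ has a twisted chart.
\end{prop}

\begin{proof}
By Proposition \ref{prop:key}, it suffices to find a chart $T$ of $Y$ such that $C \cap T$ has degree $\deg C$ over $\P^{1}$.

Let $l$ be a line in a smooth hyperplane section $F$ of $\Q^{3}$.
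In suitable coordinates we have
\[
\Q^{3}=\{x_{0}^{2}=x_{1}x_{4}-x_{2}x_{3}\}, \qquad F=\{x_{0}=0\}, \qquad l=\{x_{0}=x_{1}=x_{2}=0\}.
\]
The projection $\pi \coloneqq (x_{0}:x_{1}:x_{2})$ makes $\Q^{3} \setminus l$ an $\A^{1}$-bundle over $\P^{2} \setminus \{(1:0:0)\}$, and the preimage of the line $\{x_{0}=0\}$ is $F \setminus l$.

Suppose that $Y=\Q^{3}$.
Take $l$ disjoint from $C$, and a point $e \in \P^{2} \setminus \pi(C)$.
Then $B \coloneqq \P^{2} \setminus \{e\}$ is an $\A^{1}$-bundle over $\P^{1}$, and $\pi^{-1}(B)$ is the desired chart.

Suppose that $Y=V_{5}$.
A general line $L$ satisfies $C \cap L=\emptyset$ and $C \not\subset H_{L}$.
Then the image $C'$ of $C$ in $\Q^{3}$ is not contained in $F$.
Take $l \subset F$ disjoint from $C'$, in the ruling whose members meet $\Gamma$ twice.
The $\pi$-fibers in $F$ belong to the other ruling.
Hence $\pi$ maps $\Gamma \setminus l$ isomorphically onto an open subset of the line $\{x_{0}=0\}$.
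By Lemma \ref{lem:modif}, $V_{5} \setminus L$ contains an $\A^{1}$-bundle over the complement of a finite subset of $\P^{2}$.
It contains all but finitely many points of $C$, and the induced morphism $C \to \P^{2}$ is given by a line bundle of degree $\deg C$.
We conclude by removing a general point $e \in \P^{2}$ as before.
\end{proof}

\subsection{Quadric fibrations}

The next lemma uses the projection from a section \cite{DS}.
For extremal quadric fibrations, (1) is due to Nagaoka \cite[Theorem 4.2 (A)]{Nag2}.

\begin{lem}\label{lem:quadric}
Let $Y$ be a smooth $3$-fold which is a flat family of quadric surfaces in a $\P^{3}$-bundle over $\P^{1}$. Then:
\begin{enumerate}
\item[\textup{(1)}] $Y$ contains $\A^{3}$.
\item[\textup{(2)}] If $C \subset Y$ is a smooth irreducible curve of degree at least two over $\P^{1}$, then $\Bl_{C}Y$ has a twisted chart.
\end{enumerate}
\end{lem}

\begin{proof}
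The generic fiber is a smooth quadric with a $K$-point by Tsen's theorem, and so its $K$-points are dense.
Take a general section of $Y \to \P^{1}$.
As $Y$ is smooth, it meets each fiber at a smooth point.
Let $H \subset Y$ be the divisor cut out by the tangent planes along the section.
In case (2) we have $C \not\subset H$ by generality.

Locally over $\P^{1}$ we can write $Y=\{x_{0}x_{1}=q(x_{1},x_{2},x_{3})\}$ and $H=\{x_{1}=0\}$.
Hence the projection from the section identifies $T \coloneqq Y \setminus H$ with the complement of a sub $\P^{1}$-bundle in a $\P^{2}$-bundle.
Thus $T$ is a torsor under a vector bundle of rank two on $\P^{1}$.
It is trivial over $\A^{1}$, which gives (1).
The quotient by a line subbundle makes $T$ a chart, and (2) follows from Proposition \ref{prop:key}.
\end{proof}

\begin{cor}\label{cor:quadric}
Each Fano $3$-fold of No.\,2-18 contains $\A^{3}$.
Each Fano $3$-fold of No.\,3-2 or No.\,3-4 has a twisted chart.
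\end{cor}

\begin{proof}
We use the descriptions in \cite{MM}.
A member $Y$ of No.\,2-18 is a double cover of $\P^{1} \times \P^{2}$ branched along a divisor of bidegree $(2,2)$.
Hence $Y \to \P^{1}$ is as in Lemma \ref{lem:quadric}.
A member of No.\,3-4 is the blow-up of such a $Y$ along a smooth fiber of $Y \to \P^{2}$, which has degree two over $\P^{1}$.

A member $X$ of No.\,3-2 is a divisor in the $\P^{2}$-bundle $\P(\cO \oplus \cO(-1,-1)^{\oplus 2})$ over $\P^{1}_{[s_{0}:s_{1}]} \times \P^{1}$.
In fiber coordinates $(u_{0}:u_{1}:u_{2})$, it has an equation
\[
u_{0}^{2}a_{0}+u_{0}(u_{1}a_{1}+u_{2}a_{2})+q(u_{1},u_{2})=0.
\]
Here $a_{0}$ has bidegree $(2,3)$, $a_{1}$ and $a_{2}$ have bidegree $(1,2)$, and $q$ is a quadratic form with coefficients of bidegree $(0,1)$.
Moreover, $X \cap \{u_{0}=0\}$ is irreducible.

The equation is quadratic in $(v_{0}, v_{1}, u_{1}, u_{2})$, where $v_{i} \coloneqq u_{0}s_{i}$.
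Hence it defines a family $Y$ of quadric surfaces in a $\P^{3}$-bundle over the second factor $\P^{1}$.
The ambient space of $X$ is the blow-up of this $\P^{3}$-bundle along $\{v_{0}=v_{1}=0\} \cong \P^{1} \times \P^{1}$.
This center meets $Y$ in the curve $C=\{q=0\}$, which is irreducible of bidegree $(1,2)$.
Therefore $C$ is smooth and of degree two over the base.
It follows that $Y$ is smooth and $X=\Bl_{C}Y$, so that Lemma \ref{lem:quadric} (2) applies.
\end{proof}

\subsection{Intersections of two quadrics}

Let $V \subset \P^{5}$ be a smooth intersection of two quadrics and $p \in V$ a point.
Take coordinates $(x_{0}:\dots:x_{3}:y_{0}:y_{1})$ with $p=(1:0:\dots:0)$ such that
\begin{equation}\label{eq:V4}
V=\{x_{0}y_{0}+f_{0}=x_{0}y_{1}+f_{1}=0\},
\end{equation}
where $f_{0}$ and $f_{1}$ do not involve $x_{0}$.
The forms $q_{i} \coloneqq f_{i}|_{y_{0}=y_{1}=0}$ span a pencil $\mathcal{Q}_{p}$ of conics in $\P^{2}_{[x_{1}:x_{2}:x_{3}]}$.
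Its base points correspond to the lines of $V$ through $p$.
They are finite in number, since $V$ contains no surface of degree less than four by the Lefschetz theorem.

\begin{lem}\label{lem:pencil}
If $p$ lies outside a certain union of six smooth curves of genus five, then $\mathcal{Q}_{p}$ has a base point at which all its members are smooth.
\end{lem}

\begin{proof}
We need a reduced point of the base scheme.
A pencil of conics whose base scheme is finite and has no reduced point contains a double line.
So suppose that a quadric containing $V$ has rank one on the $4$-dimensional vector space $W$ underlying the projective tangent space of $V$ at $p$.

Write $V=\{\sum X_{j}^{2}=\sum \lambda_{j}X_{j}^{2}=0\}$ with distinct $\lambda_{j}$, and $p=(p_{0}:\dots:p_{5})$.
A form of rank six has rank at least two on $W$.
Hence our quadric is $\sum_{j \neq i}\mu_{j}X_{j}^{2}$ for some $i$, where $\mu_{j} \coloneqq \lambda_{j}-\lambda_{i}$.
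Its kernel is contained in $W$, for otherwise its rank on $W$ would be at least three.
This means that $p_{i}=0$.
Modulo the kernel, the orthogonal complement of $W$ is spanned by $(p_{j})_{j \neq i}$ and $(p_{j}/\mu_{j})_{j \neq i}$.
It is totally isotropic, because the rank on $W$ is one.
Hence $p$ lies on
\[
\Bigl\{X_{i}=\sum_{j \neq i}\mu_{j}^{-1}X_{j}^{2}=\sum_{j \neq i}X_{j}^{2}=\sum_{j \neq i}\mu_{j}X_{j}^{2}=0\Bigr\}.
\]
As the $\mu_{j}$ are distinct, this is a smooth complete intersection of three quadrics in $\P^{4}$, which is a curve of genus five.
\end{proof}

\begin{prop}\label{prop:216}
The blow-up of $V$ along a smooth conic $C$ contains $\A^{3}$.
\end{prop}

\begin{proof}
Exactly one quadric $Q$ containing $V$ contains the plane of $C$, and $Q$ has at most one singular point.
Take a general point $p \in C$.
Then Lemma \ref{lem:pencil} applies to $p$, and $Q$ is smooth along the tangent line of $C$ at $p$.
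We may assume that $Q$ is the second quadric in (\ref{eq:V4}), and that the base point given by the lemma is $(0:0:1)$.

Put $y_{0}=1$ and $y_{1}=t$.
Eliminating $x_{0}$, we identify $V^{\circ} \coloneqq V \cap \{y_{0} \neq 0\}$ with $\{tf_{0}-f_{1}=0\} \subset \Spec \C[t,x_{1},x_{2},x_{3}]$.
The curve $C^{\circ} \coloneqq C \setminus \{p\}$ becomes a straight line in $\{t=0\}$.

The quadratic part of $tf_{0}-f_{1}$ in the $x_{i}$ is $tq_{0}-q_{1}$.
Hence $x_{3}^{2}$ does not occur, and the coefficient of $x_{3}$ is $z \coloneqq a_{1}x_{1}+a_{2}x_{2}+a_{0}$, where $a_{i} \in \C[t]$ and $a_{1}$, $a_{2}$ have no common zero.
Therefore, after an affine linear change of coordinates over $\C[t]$, we have
\[
V^{\circ}=\{zw=q(x,t)\} \subset \Spec \C[t,x,z,w],
\]
where $q$ has degree at most two in $x$.

Suppose that both $z$ and $w$ are constant on $C^{\circ}$.
Then $q(x,0)$ is constant, and so the quadric surface $\{y_{1}=f_{1}=0\} \subset \P^{3}$ is singular at the point at infinity of $C^{\circ}$.
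This says that the hyperplane section $Q \cap \{y_{1}=0\}$ is singular along the tangent line of $C$ at $p$.
Then $Q$ has a singular point on that line, contrary to the choice of $p$.

By symmetry we may thus assume that $z$ is non-constant on $C^{\circ}$.
Subtract an affine function of $z$ from $x$ so that $x=0$ on $C^{\circ}$, and change $w$ to keep the form of the equation.
Then $zw=q(0,0)$ on the line $C^{\circ}$, which forces $w|_{C^{\circ}}=0$ and $q(0,0)=0$.
Hence $C^{\circ}=\{t=x=w=0\}$.
The open subset of the blow-up on which $t=wt'$ and $x=wx'$ is defined by $z=q(wx',wt')/w$.
The right-hand side is a polynomial, and so this open subset is $\Spec \C[t',x',w]$.
\end{proof}

\subsection{Conclusion}

It remains to go through the classification.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The implication $(1) \Rightarrow (2)$ is clear.

\noindent$(2) \Rightarrow (3)$: This is known.
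The members of Nos.\,2-1, 2-3, 2-5 and 2-11 are birational to smooth del Pezzo $3$-folds of degree $1$, $2$ or $3$, which are irrational by \cite{Gri}, \cite{Voi} and \cite{CG} respectively.
The members of Nos.\,2-2, 2-6, 2-8 and 3-1 are irrational conic bundles (see \cite{AB}, \cite[Chapter 12]{IP}).

\noindent$(3) \Rightarrow (1)$: Suppose that $B_{2}(X)=2$.
By \cite[Table 2]{MM} (see also \cite[Chapter 12]{IP}), $X$ is described as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
$j$, where $X$ is of No.\,2-$j$ & Structure of $X$ \\ \hline
4, 9, 12, 15, 19, 25, 27, 28, 30, 33, 35 & a blow-up of $\P^{3}$ \\
24, 31, 32, 34, 36 & a $\P^{1}$-bundle over $\P^{2}$ \\
7, 13, 17, 21, 23, 26, 29 & $\Bl_{C}\Q^{3}$ with $\deg C \geq 2$ \\
14, 20, 22 & $\Bl_{C}V_{5}$ with $\deg C \geq 2$ \\
18 & as in Corollary \ref{cor:quadric} \\
16 & as in Proposition \ref{prop:216}
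\end{tabular}
\end{center}
For No.\,2-19 we have used its second extremal contraction, which is the blow-up of $\P^{3}$ along a quintic curve of genus two.
In the first four rows $X$ has a twisted chart, by the proof of Theorem \ref{thm:A} and by Proposition \ref{prop:QV}.
Hence $X$ contains $\A^{3}$ in all cases.

Suppose that $B_{2}(X)=3$.
By \cite[Table 3]{MM}, one of the following holds.
\begin{itemize}
\item $X$ is of No.\,3-2 or No.\,3-4.
\item $X$ is of No.\,3-27 or No.\,3-31, and so is a $\P^{1}$-bundle over $\P^{1} \times \P^{1}$.
\item $X$ is the blow-up along a smooth curve of a Fano $3$-fold of No.\,2-$j$ with $24 \leq j \leq 36$.
\end{itemize}
By Corollary \ref{cor:quadric}, Proposition \ref{prop:P1} and Proposition \ref{prop:stable} respectively, $X$ has a twisted chart.

Suppose that $B_{2}(X) \geq 4$.
By \cite{MM}, $X$ is rational and is obtained by successive blow-ups along smooth curves from a smooth Fano $3$-fold with $B_{2}=3$.
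The latter is rational, and hence it is not of No.\,3-1.
Thus it has a twisted chart, and so does $X$ by Proposition \ref{prop:stable}.
Proposition \ref{prop:A3} now completes the proof.
\end{proof}

\begin{thebibliography}{AFKKZ}

\bibitem[AB]{AB} A.\,Alzati and M.\,Bertolini, \textit{On the rationality of Fano 3-folds with $B_{2} \geq 2$}, Matematiche (Catania) \textbf{47} (1992), 63--74.

\bibitem[AFKKZ]{AFKKZ} I.\,Arzhantsev, H.\,Flenner, S.\,Kaliman, F.\,Kutzschebauch and M.\,Zaidenberg, \textit{Flexible varieties and automorphism groups}, Duke Math. J. \textbf{162} (2013), 767--823.

\bibitem[AFMY]{AFMY} E.\,Alves da Silva, F.\,Figueroa, J.\,Moraga and J.\,I.\,Y\'a\~nez, \textit{Cluster type smooth Fano threefolds}, arXiv:2610.36656.

\bibitem[APS]{APS} I.\,Arzhantsev, A.\,Perepechko and H.\,S\"u\ss, \textit{Infinite transitivity on universal torsors}, J. London Math. Soc. (2) \textbf{89} (2014), 762--778.

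\bibitem[BB]{BB} F.\,Bogomolov and C.\,B\"ohning, \textit{On uniformly rational varieties}, Amer. Math. Soc. Transl. Ser. 2 \textbf{234} (2014), 33--48.

\bibitem[CG]{CG} C.\,H.\,Clemens and P.\,A.\,Griffiths, \textit{The intermediate Jacobian of the cubic threefold}, Ann. of Math. (2) \textbf{95} (1972), 281--356.

\bibitem[DG]{DG} V.\,I.\,Danilov and M.\,H.\,Gizatullin, \textit{Automorphisms of affine surfaces. II}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{41} (1977), 54--103.

\bibitem[DKN]{DKN} A.\,Dubouloz, T.\,Kishimoto and M.\,Nagaoka, \textit{Completions of the affine 3-space into del Pezzo fibrations}, arXiv:2401.02857.

\bibitem[DS]{DS} H.\,D'Souza, \textit{Threefolds whose hyperplane sections are elliptic surfaces}, Pacific J. Math. \textbf{134} (1988), 57--78.

\bibitem[FN]{FN} M.\,Furushima and N.\,Nakayama, \textit{The family of lines on the Fano threefold $V_{5}$}, Nagoya Math. J. \textbf{116} (1989), 111--122.

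\bibitem[Fur]{Fur} M.\,Furushima, \textit{The complete classification of compactifications of $\C^{3}$ which are projective manifolds with the second Betti number one}, Math. Ann. \textbf{297} (1993), 627--662.

\bibitem[Giz]{Giz} M.\,H.\,Gizatullin, \textit{Quasihomogeneous affine surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 1047--1071.

\bibitem[Gri]{Gri} M.\,M.\,Grinenko, \textit{Mori structures on a Fano threefold of index 2 and degree 1}, Proc. Steklov Inst. Math. \textbf{246} (2004), 103--128.

\bibitem[Gro]{Gro} M.\,Gromov, \textit{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. \textbf{2} (1989), 851--897.

\bibitem[Hir]{Hir} F.\,Hirzebruch, \textit{Some problems on differentiable and complex manifolds}, Ann. of Math. (2) \textbf{60} (1954), 213--236.

\bibitem[HM]{HM} Z.\,Huang and P.\,Montero, \textit{Fano threefolds as equivariant compactifications of the vector group}, Michigan Math. J. \textbf{69} (2020), 341--368.

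\bibitem[IP]{IP} V.\,A.\,Iskovskikh and Yu.\,G.\,Prokhorov, \textit{Fano varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem[Kis]{Kis} T.\,Kishimoto, \textit{Compactifications of contractible affine 3-folds into smooth Fano 3-folds with $B_{2}=2$}, Math. Z. \textbf{251} (2005), 783--820.

\bibitem[KW]{KW} T.\,Kambayashi and D.\,Wright, \textit{Flat families of affine lines are affine-line bundles}, Illinois J. Math. \textbf{29} (1985), 672--680.

\bibitem[KZ]{KZ} S.\,Kaliman and M.\,Zaidenberg, \textit{Affine modifications and affine hypersurfaces with a very transitive automorphism group}, Transform. Groups \textbf{4} (1999), 53--95.

\bibitem[LT]{LT} F.\,L\'arusson and T.\,T.\,Truong, \textit{Algebraic subellipticity and dominability of blow-ups of affine spaces}, Doc. Math. \textbf{22} (2017), 151--163.

\bibitem[MM]{MM} S.\,Mori and S.\,Mukai, \textit{Classification of Fano 3-folds with $B_{2} \geq 2$}, Manuscripta Math. \textbf{36} (1981), 147--162; Erratum, ibid. \textbf{110} (2003), 407.

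\bibitem[M\"ul]{Mul} S.\,M\"uller-Stach, \textit{Compactifications of $\C^{3}$ with reducible boundary divisor}, Math. Ann. \textbf{286} (1990), 409--431.

\bibitem[Nag1]{Nag1} M.\,Nagaoka, \textit{Fano compactifications of contractible affine 3-folds with trivial log canonical divisors}, arXiv:1708.02713.

\bibitem[Nag2]{Nag2} M.\,Nagaoka, \textit{On compactifications of affine homology 3-cells into quadric fibrations}, arXiv:1906.10626.

\bibitem[Ses]{Ses} C.\,S.\,Seshadri, \textit{Triviality of vector bundles over the affine space $K^{2}$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958), 456--458.

\bibitem[Voi]{Voi} C.\,Voisin, \textit{Sur la jacobienne interm\'ediaire du double solide d'indice deux}, Duke Math. J. \textbf{57} (1988), 629--646.

\end{thebibliography}

\end{document}
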